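\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Sm}{\Sigma^{-1}}

\begin{document}

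\title[A short proof of the multiplication formula]{A short proof of the multiplication formula for Hom-infinite cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamondon's theorem on the existence of cluster characters for Hom-infinite cluster categories. A submodule is represented by a morphism out of a sum of summands of the rigid object, and by the cone of this morphism. The dichotomy behind the multiplication formula then follows from one application of duality, and the exponents are computed by an induction on length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ02} are generated by variables which are produced recursively by exchange relations. In a cluster category \cite{BMRRT06}, an exchange relation corresponds to a pair of non-split triangles. The passage from objects to Laurent polynomials is given by the map of P.~Caldero and F.~Chapoton \cite{CC06}, whose multiplication formula was established by P.~Caldero and B.~Keller \cite{CK08,CK06}. Y.~Palu \cite{Pal08} extended it to Hom-finite $2$-Calabi--Yau categories with a cluster-tilting object.

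The cluster category of a quiver with potential \cite{DWZ08}, due to C.~Amiot \cite{Ami09}, is in general not Hom-finite. P.-G.~Plamondon \cite[Theorem 3.12]{Pla11} proved that a cluster character $X'_?$ nevertheless exists on a subcategory $\cD$ attached to a rigid object $T$: if $X$ and $Y$ lie in $\cD$ and $\dim\Hom(X,\Sigma Y)=1$, then
\[
X'_XX'_Y=X'_E+X'_{E'},
\]
where $X\to E\to Y\to\Sigma X$ and $Y\to E'\to X\to\Sigma Y$ are non-split triangles. The purpose of this paper is to give a shorter proof of this theorem (Theorem~\ref{main}), under slightly weaker hypotheses.

Write $F=\Hom(T,-)$. As in \cite{CK06,Pal08,Pla11}, the proof has two ingredients. The first is a formula for the index of $E$. The second is a \emph{dichotomy} (see also \cite{GLS07}): each pair of submodules $U\subseteq FX$, $V\subseteq FY$ comes from a submodule of exactly one of $FE$ and $FE'$. In \cite{Pal08,Pla11}, both are obtained by lifting modules and exact sequences to the triangulated category. The dichotomy is translated into the existence of two morphisms subject to three conditions; these morphisms are then made compatible, and a linear map involving five morphism spaces is dualized. Later accounts of the triangulated case, such as \cite{Pal12,Pla18,KPQ}, build on this argument. For representations of acyclic quivers there is another approach in \cite{CEFR21}.

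We lift no modules other than the simple ones. A submodule $V\subseteq FY$ is represented by any morphism $P\to Y$ with $P\in\add T$ and image $V$, and we work with its cone. This has two effects.
\begin{itemize}
\item The pair $(U,V)$ comes from $FE$ exactly when the class of the triangle factors in a prescribed way through a single morphism (Lemma~\ref{criterion}). By rigidity, the dual of this condition is the same condition with $X$ and $Y$ exchanged.
\item Taking such a cone removes one composition factor from the image of the connecting morphism without changing $E$. The index formula follows by induction (Proposition~\ref{index}). That the exponents depend only on dimension vectors is a special case of it.
\end{itemize}
The equivalence between a subquotient category and a module category, the lifting of exact sequences and the nine-diagrams of the earlier proofs are no longer needed. The steps which we keep from those proofs are credited where they occur, and are proved again.

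The theorem is stated and proved in Section~\ref{character}, for an abstract triangulated category. That proof uses no outside results beyond standard properties of triangles and Euler characteristics, and can be read first. The other two sections serve only to apply it: Section~\ref{category} checks its hypotheses for the cluster category of any quiver with potential, and Section~\ref{application} recovers the link with cluster algebras.

We fix an algebraically closed field $k$. Triangulated categories are $k$-linear, with suspension $\Sigma$. An object $T$ is \emph{rigid} if $\Hom(T,\Sigma T)=0$, and $\add T$ consists of the summands of finite sums of copies of $T$. A \emph{presentation} of an object $Z$ is a triangle $P_1\to P_0\to Z\to\Sigma P_1$ with $P_0,P_1\in\add T$. The objects which have one form the full subcategory $\pr T$. A bilinear form is \emph{non-degenerate} if its left and right kernels both vanish.

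\section{Cluster category}\label{category}

\subsection{Recollections}
Let $(Q,W)$ be a quiver with potential and $\Gamma$ its complete Ginzburg dg algebra, as in \cite{KY11}. It is concentrated in non-positive degrees, and $J=H^0\Gamma$ is the complete Jacobian algebra. Put $\Gamma_i=e_i\Gamma$. Let $\cP$ be the perfect derived category of $\Gamma$, and $\cN$ the category of dg modules whose homology has finite total dimension. Then $\cN\subseteq\cP$ \cite[Theorem 2.19]{KY11}, and the \emph{cluster category} $\cC=\cC_{Q,W}$ is the idempotent completion of $\cP/\cN$. We write $\cD_{\le m}$ for the dg modules with homology in degrees $\le m$, and $\tau$ for the truncation functors. We use the following facts.

\smallskip
(a) \cite[Section 2.14]{KY11} Put $R=\bigoplus_{j\to i}\Gamma_j$ and $R'=\bigoplus_{i\to j}\Gamma_j$, the sums being over arrows of $Q$. Let $M_i$ and $\Gamma_i^*$ be the cones of the morphisms $R\to\Gamma_i$ and $\Gamma_i\to R'$ given by these arrows. The cofibrant resolution of the simple module $S_i$ has a filtration with subquotients $\Gamma_i,\Sigma R,\Sigma^2R',\Sigma^3\Gamma_i$, which gives a triangle $M_i\to S_i\to\Sigma^2\Gamma_i^*\to\Sigma M_i$.

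\smallskip
(b) If $f:X\to Y$ is non-zero in $\cP$, then $hf\ne0$ for some morphism $h$ from $Y$ to an object of $\cN$ (compare \cite[Section 2.18]{KY11}). Indeed, if $\mathfrak m$ is the arrow ideal, then
\[
\Hom(X,Y)\longrightarrow\varprojlim\nolimits_r\Hom(X,Y\otimes^L_\Gamma\Gamma/\mathfrak m^r)
\]
is bijective. Since inverse limits of finite-dimensional spaces are exact, this holds for shifts of $\Gamma$, and it passes to cones and summands.

\smallskip
(c) (\cite[Lemma 4.1]{Kel08}, \cite[Theorem 6.3]{Kel11}, and the appendix of \cite{KY11} for completions.) For $N\in\cN$ and $Y\in\cP$, there is a non-degenerate bifunctorial form $\langle\,,\rangle:\Hom(N,Y)\times\Hom(Y,\Sigma^3N)\to k$.

\smallskip
(d) \cite[Section 1.1]{Ami09} On $\cP/\cN$ there are bifunctorial bilinear forms
\[
\beta_{X,Y}:\Hom_\cC(X,Y)\times\Hom_\cC(Y,\Sigma^2X)\to k
\]
with the following property. If $N\xrightarrow{j}X\xrightarrow{u}X''\xrightarrow{\partial}\Sigma N$ is a triangle of $\cP$ with $N\in\cN$, and if $f:X\to Y$ and $g:Y\to\Sigma^2X''$ are in $\cP$, then $\beta_{X,Y}(f,(\Sigma^2u)^{-1}g)=\pm\langle fj,(\Sigma^2\partial)g\rangle$. No non-degeneracy is asserted here.

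\subsection{Properties of $\pr\Gamma$}
The next statement is found in \cite[Section 2]{Pla11}. We follow the arguments given there, except that one truncation replaces the analysis of fractions in \cite[Lemma 2.15]{Pla11}.

\begin{proposition}\label{properties}
The following hold in $\cC$.
\begin{enumerate}
\item The object $\Gamma$ is rigid, and $\End_\cC(\Gamma)=J$.
\item We have $\Hom_\cC(\Gamma,\Sigma\Gamma_i^*)\cong S_i$, and there are triangles
\begin{equation}\label{exchange}
\Gamma_i\to R'\to\Gamma_i^*\to\Sigma\Gamma_i,\qquad
\Gamma_i^*\to R\to\Gamma_i\to\Sigma\Gamma_i^*.
\end{equation}
\item The form $\beta_{X,Y}$ is non-degenerate for $X\in\pr\Gamma$ and $Y\in\pr\Sigma\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cF$ be the subcategory $\pr\Gamma$ of $\cP$. Then $\cF\subseteq\cD_{\le0}$ and $\Hom(\cF,\cD_{\le-2})=0$.

Let $Y\in\cF$. The space $\Hom_\cC(\Gamma,Y)$ is the colimit of the $H^0Y'$ over the morphisms $Y\to Y'$ whose cone $N$ lies in $\cN$. By (c), $\Hom(\tau_{\le0}N,\Sigma Y)$ is dual to $\Hom(Y,\Sigma^2\tau_{\le0}N)=0$, so $N\to\Sigma Y$ factors through $\tau_{\ge1}N$. Hence there is a morphism $Y'\to Y''$ such that the composite $Y\to Y''$ has cone $\tau_{\ge1}N$. This composite is bijective on $H^0$. Therefore $\Hom_\cC(\Gamma,Y)=H^0Y$.

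Taking $Y=\Sigma\Gamma$ and $Y=\Gamma$ gives (1). It follows that every object of the subcategory $\pr\Gamma$ of $\cC$ comes from $\cF$. By (a), we have $H^0M_i=S_i$, and $M_i\cong\Sigma\Gamma_i^*$ in $\cC$. This gives (2).

For (3), we first show that $\beta_{X,Y}$ has no left kernel when $X\in\cD_{\le m}$ and $\Hom(Y,\cD_{\le m-3})=0$ for some $m$. Write a non-zero morphism $X\to Y$ of $\cC$ as $fs^{-1}$, where $s:X'\to X$ has its cone in $\cN$. As $\tau_{>m}X'\in\cN$, we may replace $X'$ by $\tau_{\le m}X'$. By (b) and (c), there are $N\in\cN$, $h:Y\to\Sigma^3N$ and $j:N\to X'$ with $\langle fj,h\rangle\neq0$. Complete $j$ to a triangle as in (d). Since $\Hom(Y,\Sigma^3X')=0$, we can write $h=(\Sigma^2\partial)g$. By (d), $f$ is not in the left kernel, and neither is $fs^{-1}$.

If $X\in\cF$ and $Y\in\Sigma\cF$, this applies to $(X,Y)$ with $m=0$ and to $(Y,\Sigma^2X)$ with $m=-1$. Bifunctoriality gives
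\[
\beta_{X,Y}(f,g)=\beta_{Y,Y}(1,(\Sigma^2f)g)=\beta_{Y,\Sigma^2X}(g,\Sigma^2f),
\]
so $\beta_{X,Y}$ has no right kernel either.
\end{proof}

\section{Cluster character}\label{character}

In this section, $\cC$ is any triangulated category and $T=T_1\oplus\dots\oplus T_n$ is a rigid object. Put
\[
B=\End(T),\qquad F=\Hom(T,-),\qquad \bE(M,N)=\Hom(\Sm M,N).
\]
Let $\cD$ be the full subcategory of the objects $X\in\pr T\cap\pr\Sigma T$ for which $FX$ is finite-dimensional. It contains $\add\Sigma T$. We make three assumptions.
\begin{enumerate}
\item[(H1)] The $T_i$ are pairwise non-isomorphic and have local endomorphism rings.
\item[(H2)] The simple top $S_i$ of $FT_i$ is isomorphic to $F\overline S_i$ for some $\overline S_i\in\cD$.
\item[(H3)] For $M,N\in\pr\Sigma T$, there is a non-degenerate bifunctorial bilinear form $\bE(M,N)\times\bE(N,M)\to k$.
\end{enumerate}
Bifunctoriality means that, in either variable, the maps $u^*$ and $u_*$ induced by a morphism $u$ are adjoint.

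These assumptions follow from hypotheses (1)--(4) of \cite[Section 3]{Pla11}; in particular, (H3) is the part of (4) in which the first argument lies in $\pr T$. By Proposition~\ref{properties}, they hold for $T=\Gamma$ in $\cC_{Q,W}$, with $\overline S_i=\Sigma\Gamma_i^*$. Hence they also hold for $T=\Sm\Gamma$.

By (H1), the $S_i$ are all the simple $B$-modules, and $K_0(\add T)=\bZ^n$ with basis the $[T_i]$. We shall often use three elementary facts.
\begin{enumerate}
\item[(F1)] For $P\in\add T$, the module $FP$ is projective and $\Hom(P,Z)=\Hom_B(FP,FZ)$. So every finitely generated submodule of $FZ$ is $\Ima Fa$ for some $a:P\to Z$, and $a$ factors through $g:Z'\to Z$ whenever $\Ima Fa\subseteq\Ima Fg$.
\item[(F2)] In a presentation $P_1\to P_0\xrightarrow{c}Z\xrightarrow{d}\Sigma P_1$, the map $Fc$ is surjective, because $F\Sigma T=0$. So a morphism $f$ out of $Z$ satisfies $Ff=0$ if and only if $fc=0$, that is, if and only if it factors through $d$. This applies to every morphism from $Z$ to $\add\Sigma T$.
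\item[(F3)] If $\varphi$ and $\varphi'$ are linear maps which are adjoint for non-degenerate forms, and $\varphi$ has finite rank, then $\Ima\varphi'=(\Ker\varphi)^\perp$. Indeed, every linear form on $\Ima\varphi$ is given by pairing with an element of the source of $\varphi'$.
\end{enumerate}

\subsection{Presentations and index}
The \emph{index} of an object $Z$ with a presentation as in (F2) is $\ind Z=[P_0]-[P_1]$.

\begin{lemma}\label{cones}
The index does not depend on the presentation. If $f:M\to N$ is a morphism of $\pr T$ through which every morphism $M\to\Sigma T$ factors, then $\cone f$ lies in $\pr T$ and has index $\ind N-\ind M$. This is the case whenever $M\in\add T$.
\end{lemma}

\begin{proof}
Take presentations $P_1\to P_0\to M\xrightarrow{d}\Sigma P_1$ and $R_1\to R_0\to N\xrightarrow{d'}\Sigma R_1$. By the hypothesis and (F2), each of $d$ and $d'f$ factors through the other. So $(d,d'f):M\to\Sigma P_1\oplus\Sigma R_1$ differs from both $(d,0)$ and $(0,d'f)$ by automorphisms of the target. Comparing cones, we get
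\[
\Sigma P_0\oplus\Sigma R_1\cong\Sigma P_1\oplus\cone(d'f).
\]
For $f=1$, this is the first assertion. In general, it shows that $\cone(d'f)=\Sigma R$ with $R\in\add T$ and $[R]=[R_1]+\ind M$. The octahedral axiom for $d'f$ gives a presentation $R\to R_0\to\cone f\to\Sigma R$.
\end{proof}

Fix the objects $\overline S_i$, and define a linear map $\iota:\bZ^n\to\bZ^n$ by
\[
\iota(\dimv S_i)=\ind\overline S_i+\ind\Sm\overline S_i .
\]
The following formula is due to Palu \cite[Proposition 2.2]{Pal08} and, in this setting, to Plamondon \cite[Lemmas 3.5 and 3.6]{Pla11}. We state it with a linear error term, as in \cite{Jor21}.

\begin{proposition}\label{index}
Let $X\to E\to Y\xrightarrow{\varepsilon}\Sigma X$ be a triangle with $X,Y\in\pr T$, such that $I=\Ima F\varepsilon$ is finite-dimensional. Then $E\in\pr T$, and
\[
\ind E=\ind X+\ind Y-\iota(\dimv I).
\]
\end{proposition}

\begin{proof}
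For a morphism $t:P\to Y$ with $P\in\add T$, put $Y'=\cone t$ and $\Sigma X'=\cone(\varepsilon t)$. The octahedral axiom gives a triangle
\begin{equation}\label{reduction}
X'\to E\to Y'\xrightarrow{\varepsilon'}\Sigma X'
\end{equation}
such that the composites $Y\to Y'\to\Sigma X'$ and $Y\to\Sigma X\to\Sigma X'$ agree. The map $FY\to FY'$ is surjective, and $F\Sigma X\to F\Sigma X'$ has kernel $\Ima F(\varepsilon t)$. Thus $\Ima F\varepsilon'\cong I/\Ima F(\varepsilon t)$. We argue by induction on $\dim I$.

Suppose that $I=0$. Let $t$ be the middle morphism of a presentation $P_1\to P_0\to Y\to\Sigma P_1$. Then $\varepsilon t=0$, so \eqref{reduction} exhibits $E$ as the cone of a morphism $P_1\to X\oplus P_0$. Lemma~\ref{cones} gives the result.

Otherwise, choose a simple submodule $S\cong S_i$ of $I$. Put $\overline S=\overline S_i$, and take a presentation $R_1\to R_0\xrightarrow{c}\overline S\to\Sigma R_1$. By (F1), the composite $FR_0\to F\overline S\cong S\subseteq F\Sigma X$ comes from a morphism $\varepsilon t$ with $t:R_0\to Y$. This morphism vanishes on $R_1$, so $\varepsilon t=sc$ for some $s:\overline S\to\Sigma X$, and $Fs$ is injective.

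The map $Fs$ is $s_*:\bE(\Sigma T,\overline S)\to\bE(\Sigma T,\Sigma X)$. By (H3) and (F3), its adjoint $s^*$ is surjective. In other words, every morphism $\Sm\overline S\to\Sigma T$ factors through $\Sm s$. By Lemma~\ref{cones}, the object $X''=\cone(\Sm s)$ lies in $\pr T$ and has index $\ind X-\ind\Sm\overline S$.

The octahedral axiom for $sc$ gives a triangle $R_1\to X'\to X''\to\Sigma R_1$, to which the case $I=0$ applies. Together with Lemma~\ref{cones} for $t$, this shows that $X',Y'\in\pr T$ and
\[
\ind X'=\ind X-\ind\Sm\overline S+[R_1],\qquad \ind Y'=\ind Y-[R_0].
\]
The sum of these indices is $\ind X+\ind Y-\iota(\dimv S)$. Since $\Ima F\varepsilon'\cong I/S$, the induction hypothesis applied to \eqref{reduction} completes the proof.
\end{proof}

\begin{corollary}\label{extensions}
Let $X,Y\in\cD$. Then $\iota(\dimv FX)=\ind X+\ind\Sm X$. For every triangle
\begin{equation}\label{triangle}
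\Sm Y\xrightarrow{\eta}X\xrightarrow{i}E\xrightarrow{p}Y,
\end{equation}
we have $E\in\cD$ and $\ind\Sm E=\ind\Sm X+\ind\Sm Y-\iota(\dimv\Ima F\eta)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{index} to $\Sm X\to0\to X\xrightarrow{1}X$, to $X\to E\to Y\to\Sigma X$, and to $\Sm X\to\Sm E\to\Sm Y\to X$. Each time, the image in question is a submodule of $FX$ or a quotient of $FY$. Finally, $FE$ is finite-dimensional because $FX\to FE\to FY$ is exact.
\end{proof}

\subsection{Cluster character: definition}
Let $\Gr_e(FX)$ be the variety of submodules of $FX$ with dimension vector $e$. Let $\chi$ be the Euler characteristic with compact support. It is additive and multiplicative, and equals $1$ on affine spaces.

\begin{definition}
For $X\in\cD$, put
\[
X'_X=x^{\ind\Sm X}\sum_e\chi\big(\Gr_e(FX)\big)\,x^{-\iota(e)}\ \in\ \bZ[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
\end{definition}

By Corollary~\ref{extensions}, our $\iota$ agrees with that of \cite[Notation 3.7]{Pla11}, so this is the map defined there. It clearly depends only on the isomorphism class of $X$.

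\begin{theorem}\label{main}
The map $X'_?$ is a cluster character. That is, for $X,Y\in\cD$:
\begin{enumerate}
\item $X'_{X\oplus Y}=X'_XX'_Y$;
\item if $\dim\Hom(X,\Sigma Y)=1$, and if $X\to E\to Y\to\Sigma X$ and $Y\to E'\to X\to\Sigma Y$ are non-split triangles, then $E,E'\in\cD$ and $X'_XX'_Y=X'_E+X'_{E'}$.
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Dichotomy}
Let $X,Y\in\cD$, and let $U\subseteq FX$ and $V\subseteq FY$ be submodules. Given a triangle \eqref{triangle}, we say that a submodule $W\subseteq FE$ \emph{lies above} $(U,V)$ if $(Fi)^{-1}(W)=U$ and $Fp(W)=V$. Let $L(U,V)\subseteq\bE(Y,X)$ be the set of all $\eta$ for which such a $W$ exists. Exchanging the roles of $X$ and $Y$ defines $L(V,U)\subseteq\bE(X,Y)$.

\begin{proposition}[Dichotomy]\label{dichotomy}
The set $L(U,V)$ is a linear subspace, and $L(V,U)$ is its orthogonal.
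\end{proposition}

For Hom-finite categories, compare \cite{CK08,Pal12}. We need two lemmas. The first is a form of \cite[Lemma 3.3]{Pal08} and \cite[Lemma 3.8]{Pla11}. Put
\[
\bE_0(M,N)=\{h\in\bE(M,N)\mid Fh=0\}.
\]

\begin{lemma}\label{duality}
For $M,N\in\cD$, the space $\bE(M,N)$ is finite-dimensional, and $\bE_0(M,N)^\perp=\bE_0(N,M)$.
\end{lemma}

\begin{proof}
Let $c:\Sigma P_0\to M$ be the suspension of the middle morphism of a presentation of $\Sm M$. By (F2), $\bE_0(M,N)$ is the kernel of $c^*:\bE(M,N)\to\bE(\Sigma P_0,N)$, whose target is finite-dimensional. By (F3), its orthogonal is the image of $c_*:\bE(N,\Sigma P_0)\to\bE(N,M)$. Every morphism from $\add\Sigma T$ to $M$ factors through $c$. So this image consists of the morphisms $\Sm N\to M$ which factor through $\add\Sigma T$, and it equals $\bE_0(N,M)$ by (F2).

We have also shown that $\bE_0(M,N)$ has finite codimension and that $\bE_0(N,M)$ has finite dimension. Exchanging $M$ and $N$ gives the first assertion.
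\end{proof}

Choose $a:P_U\to X$ and $b:P_V\to Y$, with $P_U,P_V\in\add T$, such that $\Ima Fa=U$ and $\Ima Fb=V$. Form triangles
\[
P_U\xrightarrow{a}X\xrightarrow{u}X_U\to\Sigma P_U,\qquad
P_V\xrightarrow{b}Y\xrightarrow{v}Y_V\xrightarrow{w}\Sigma P_V .
\]
Then $\Ker Fu=U$ and $\Ker Fv=V$. By Corollary~\ref{extensions}, $X_U$ and $Y_V$ lie in $\cD$.

\begin{lemma}\label{criterion}
An element $\eta$ lies in $L(U,V)$ if and only if $\eta=f\circ\Sm v$ for some $f:\Sm Y_V\to X$ with $\Ima Ff\subseteq U$.
\end{lemma}

\begin{proof}
Put $j=\Sm w$. Both directions use a morphism of triangles
\[
\xymatrix{
\Sm Y\ar[r]^{\Sm v}\ar@{=}[d]&\Sm Y_V\ar[r]^{j}\ar[d]^f&P_V\ar[r]^b\ar[d]^g&Y\ar@{=}[d]\\
\Sm Y\ar[r]^{\eta}&X\ar[r]^i&E\ar[r]^p&Y.}
\]
Suppose that $W$ lies above $(U,V)$. As $FP_V$ is projective and $W$ maps onto $V$, there is a morphism $g$ with $pg=b$ and $\Ima Fg\subseteq W$; this step is as in \cite[Lemma 4.2]{Pal08}. Complete the diagram with $f$. From $if=gj$, we get $\Ima Ff\subseteq(Fi)^{-1}(W)=U$.

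Conversely, given $f$, complete the diagram with $g$ and put $W=Fi(U)+\Ima Fg$. Then $Fp(W)=V$ and $U\subseteq(Fi)^{-1}(W)$. For the reverse inclusion, it suffices to show that $x\in U$ whenever $ix=gy$ with $x\in FX$ and $y\in FP_V$. We have $by=pix=0$, so $y=jz$ for some $z$, and $i(x-fz)=0$. Hence $x-fz\in\Ima F\eta\subseteq\Ima Ff$, and $x\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Consider the following maps and their adjoints, all between finite-dimensional spaces:
\begin{gather*}
\bE(Y,X)\xleftarrow{\ v^*\ }\bE(Y_V,X)\xrightarrow{\ u_*\ }\bE(Y_V,X_U),\\
\bE(X,Y)\xrightarrow{\ v_*\ }\bE(X,Y_V)\xleftarrow{\ u^*\ }\bE(X_U,Y_V).
\end{gather*}
Lemma~\ref{criterion} says that $L(U,V)=v^*\big(u_*^{-1}\bE_0(Y_V,X_U)\big)$, which is a subspace. Taking orthogonals exchanges images and preimages, so Lemma~\ref{duality} gives
\[
L(U,V)^\perp=v_*^{-1}\big(u^*\bE_0(X_U,Y_V)\big).
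\]
Thus $\eta'$ lies in $L(U,V)^\perp$ if and only if $v\eta'=h\circ\Sm u$ for some $h:\Sm X_U\to Y_V$ with $Fh=0$. On the other hand, by Lemma~\ref{criterion}, $\eta'$ lies in $L(V,U)$ if and only if $\eta'=f\circ\Sm u$ for some $f:\Sm X_U\to Y$ with $F(vf)=0$. It is therefore enough to show that every commutative square
\[
\xymatrix{
\Sm X\ar[r]^{\eta'}\ar[d]_{\Sm u}&Y\ar[d]^v\\
\Sm X_U\ar[r]_h\ar@{.>}[ur]^f&Y_V}
\]
has a diagonal $f$ making both triangles commute.

This follows from rigidity. Since $wh\circ\Sm u=wv\eta'=0$, the morphism $wh$ factors through a morphism $P_U\to\Sigma P_V$, and so vanishes. Write $h=vf_0$. Then $v$ kills $\eta'-f_0\circ\Sm u$, which therefore equals $br$ for some $r:\Sm X\to P_V$. Since $\Hom(\Sm P_U,P_V)=0$, we can write $r=r'\circ\Sm u$. Take $f=f_0+br'$.
\end{proof}

\subsection{Multiplication formula}
For $\eta\in\bE(Y,X)$, put
\[
Z_{e,f}(\eta)=\{(U,V)\in\Gr_e(FX)\times\Gr_f(FY)\mid\eta\in L(U,V)\}.
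\]
The last step is the counting argument of \cite[Section 3]{CC06}.

\begin{lemma}\label{counting}
The sets $Z_{e,f}(\eta)$ are constructible, and for the triangle \eqref{triangle} we have
\[
X'_E=x^{\ind\Sm X+\ind\Sm Y}\sum_{e,f}\chi\big(Z_{e,f}(\eta)\big)\,x^{-\iota(e+f)}.
\]
\end{lemma}

\begin{proof}
Put $K=\Ima F\eta=\Ker Fi$. Let $G_{e,f}$ be the set of submodules of $FE$ which lie above a point of $\Gr_e(FX)\times\Gr_f(FY)$. These submodules have dimension vector $e+f-\dimv K$, and the $G_{e,f}$ partition the Grassmannians of $FE$ into locally closed subsets. By Corollary~\ref{extensions}, the formula holds with $G_{e,f}$ in place of $Z_{e,f}(\eta)$.

The image of the projection $G_{e,f}\to\Gr_e(FX)\times\Gr_f(FY)$ is $Z_{e,f}(\eta)$. It lies in the closed subset where $K\subseteq U$ and $V\subseteq\Ima Fp$. Choose a vector space complement of $\Ima Fi$ in $FE$. For $(U,V)$ in this closed subset, the subspaces above $(U,V)$ are then the graphs of the linear maps $V\to FX/U$. Being a submodule is a system of affine-linear equations on such a map, with coefficients depending algebraically on $(U,V)$. Stratifying by the ranks of this system, we cut $Z_{e,f}(\eta)$ into finitely many locally closed pieces over which the projection is a trivial bundle of affine spaces. Hence $\chi(G_{e,f})=\chi(Z_{e,f}(\eta))$.
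\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $L(U,V)$ contains $0$, so $Z_{e,f}(0)=\Gr_e(FX)\times\Gr_f(FY)$. For $\eta=0$, Lemma~\ref{counting} is assertion (1).

In (2), the objects $E$ and $E'$ lie in $\cD$ by Corollary~\ref{extensions}. The spaces $\bE(Y,X)$ and $\bE(X,Y)$ are dual lines, spanned by the classes $\eta$ and $\eta'$ of the two triangles. By Proposition~\ref{dichotomy}, one of $L(U,V)$ and $L(V,U)$ is the whole line and the other is zero. So $\Gr_e(FX)\times\Gr_f(FY)$ is the disjoint union of $Z_{e,f}(\eta)$ and of $Z_{f,e}(\eta')$ with its factors exchanged. Adding the formulas of Lemma~\ref{counting} for $E$ and $E'$ gives $X'_XX'_Y$.
\end{proof}

\section{Application to cluster algebras}\label{application}

We return to $\cC=\cC_{Q,W}$, with $T=\Sm\Gamma$, and recover \cite[Theorem 4.1]{Pla11}. Suppose that $Q$ has no loops and that the vertex $i$ lies on no $2$-cycle. By \cite[Theorem 3.2]{KY11}, there is a triangle equivalence $\cC_{\mu_i(Q,W)}\to\cC_{Q,W}$ which sends the summands of the Ginzburg algebra of $\mu_i(Q,W)$ to those of $\mu_i\Gamma=\Gamma_i^*\oplus\bigoplus_{j\neq i}\Gamma_j$. A sequence of vertices is \emph{admissible} if each vertex lies on no $2$-cycle when its turn comes to be mutated. Iterating the equivalences along such a sequence defines $\mu_{i_r}\cdots\mu_{i_1}\Gamma$.

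\begin{theorem}
Let $Q$ have no loops or $2$-cycles, and let $(i_1,\dots,i_r)$ be admissible. Then the indecomposable summands of $\mu_{i_r}\cdots\mu_{i_1}\Gamma$ lie in $\cD$, and $X'_?$ sends them to the variables of the cluster $\mu_{i_r}\cdots\mu_{i_1}(x_1,\dots,x_n)$.
\end{theorem}

\begin{proof}
Consider one mutation. Let $\cD'$ be the subcategory attached to $T'=\Sm\mu_i\Gamma$, an object which satisfies (H1)--(H3) by the equivalence above. We claim that $\cD'\subseteq\cD$.

The triangles \eqref{exchange} show that $\Gamma_i^*,\Sigma\Gamma_i^*\in\pr\Gamma$ and that $\Gamma_i,\Sigma\Gamma_i\in\pr\mu_i\Gamma$. Moreover, $\bE(\Gamma,\Gamma_i^*)=S_i$, so $\bE(\Gamma_i,\Gamma_i^*)$ and its dual $\bE(\Gamma_i^*,\Gamma_i)$ are one-dimensional. Hence $\Sigma T'\in\cD$ and $\Sigma T\in\cD'$. An object of $\pr T'$ is an extension of an object of $\add\Sigma T'\subseteq\cD$ by an object of $\add T'\subseteq\pr T$. It thus lies in $\pr T$, by Proposition~\ref{index}. So $\pr T'\subseteq\pr T$ and $\pr\Sigma T'\subseteq\pr\Sigma T$. Finally, for $X\in\cD'$, the space $FX=\bE(\Sigma T,X)$ is finite-dimensional by Lemma~\ref{duality} applied to $T'$. This proves the claim. By induction, the summands of $\mu_{i_r}\cdots\mu_{i_1}\Gamma$ lie in $\cD$.

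We have $X'_{\Gamma_j}=x_j$. At each step, the triangles \eqref{exchange} do not split, since $\Gamma_i$ is a summand of neither $R$ nor $R'$. Theorem~\ref{main}, applied to their images in $\cC$, gives
\[
X'_{\Gamma_i}X'_{\Gamma_i^*}=\prod_{j\to i}X'_{\Gamma_j}+\prod_{i\to j}X'_{\Gamma_j},
\]
where the objects and the arrows are those of the current quiver with potential. By the construction of mutation in \cite{DWZ08}, its quiver differs from the corresponding Fomin--Zelevinsky mutation of $Q$ only by $2$-cycles. None of these passes through $i$, so the identity above is the exchange relation.
\end{proof}

\end{document}
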